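\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=27mm]{geometry}

\newcommand{\e}{\epsilon}
\renewcommand{\O}{\Omega}
\newcommand{\s}{\sigma}
\newcommand{\C}{\mathcal{C}}
\newcommand{\G}{\bar{G}}
\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}
\newcommand{\LL}{{\rm L}}
\newcommand{\UU}{{\rm U}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\GU}{{\rm GU}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\PSp}{{\rm PSp}}
\newcommand{\PO}{{\rm P}\Omega}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Large maximal subgroups]{A shorter classification of the large maximal subgroups of finite simple groups}
\author{Claude}
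\date{Autonomous unpublished manuscript}

\begin{abstract}
Alavi and Burness classified the maximal subgroups $H$ of the finite simple groups $G$ with $|H|^3\geqs |G|$. We give a shorter proof, in which the groups of Lie type are treated together by one order estimate and one criterion for subfield subgroups. We also make two corrections to the statement. In particular, infinitely many imprimitive maximal subgroups of alternating groups have to be removed from the list.
\end{abstract}

\maketitle

\section{Introduction}

If a finite group $G$ is a product $ABA$ of subgroups, then one of $A$ and $B$ has order at least $|G|^{1/3}$. The same bound holds for a point stabiliser in a flag-transitive group of automorphisms of a $2$-design. The following terminology comes from \cite{AB}.

\begin{definition}
For a proper subgroup $H$ of a finite group $G$, put $\rho=|H|^3/|G|$. We call $H$ \emph{large} if $\rho\geqs 1$.
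\end{definition}

Bounds on the orders of maximal subgroups were obtained by Liebeck \cite{L} for classical groups, by Liebeck and Saxl \cite{LSax} and Liebeck and Shalev \cite{LSh} for exceptional groups, and by Mar\'oti \cite{Mar} for alternating groups. Building on this work, Alavi and Burness \cite{AB} classified the large maximal subgroups of the finite simple groups. Their case-by-case method has since been applied to almost simple groups in \cite{ABD,YLLC}. The purpose of this paper is to give a simpler proof of the classification, that is, of \cite[Theorems 2--5]{AB}, with the corrections described in Remark \ref{r:corr}.

For $k\geqs 4$, let $T_k$ be the largest integer $t$ such that $(k!^t\,t!)^3\geqs 4\,(kt)!$. We will see that $T_k$ exists and that
\begin{equation}\label{e:T}
\beta_k-1<T_k<\beta_k+\frac{\log 2\beta_k}{k-3},\qquad\mbox{where } \beta_k={\rm e}\cdot(k!^3/k^k)^{1/(k-3)}.
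\end{equation}
The first values are $T_4=151$, $T_5=65$ and $T_6=55$.

\begin{theorem}\label{t:alt}
A maximal subgroup $H$ of $A_n$, $n\geqs 5$, is large if and only if one of the following holds:
\begin{itemize}
\item[(i)] $H$ is intransitive;
\item[(ii)] $H=(S_k\wr S_t)\cap A_n$ is imprimitive, $n=kt$, and either $k\leqs 3$ or $t\leqs T_k$;
\item[(iii)] $H$ is primitive and $(n,H)$ is one of
\[\begin{array}{l}
(5,D_{10}),\ (6,\LL_2(5)),\ (7,\LL_2(7)),\ (8,{\rm AGL}_3(2)),\ (9,{\rm ASL}_2(3)),\ (9,{\rm P\Gamma L}_2(8)),\ (10,{\rm M}_{10}),\\
(11,{\rm M}_{11}),\ (12,{\rm M}_{12}),\ (13,\LL_3(3)),\ (15,A_8),\ (16,{\rm AGL}_4(2)),\ (24,{\rm M}_{24}).
\end{array}\]
\end{itemize}
\end{theorem}

\begin{theorem}\label{t:spor}
Let $G$ be a sporadic group or the Tits group. A maximal subgroup $H$ of $G$ fails to be large if and only if $G$ appears in Table \ref{tab:spor} and $|H|\leqs |B|$, for the subgroup $B$ given there.
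\end{theorem}

\begin{table}
{\small
\[\begin{array}{lllcll}\hline
G & A & |A| & |G|^{1/3} & B & |B|\\ \hline
{\rm M}_{24} & \LL_2(23) & 6072 & 626 & \LL_2(7) & 168\\
{\rm J}_1 & D_6\times D_{10} & 60 & 56 & 7{:}6 & 42\\
{\rm J}_2 & 5^2{:}D_{12} & 300 & 85 & A_5 & 60\\
{\rm J}_4 & \UU_3(11){:}2 & 1.4\cdot10^8 & 4.4\cdot10^6 & {\rm M}_{22}{:}2 & 887040\\
{\rm Suz} & \LL_2(25) & 7800 & 7654 & A_7 & 2520\\
{\rm Co}_3 & S_3\times\LL_2(8){:}3 & 9072 & 7915 & A_4\times S_5 & 1440\\
{\rm Co}_2 & 3^{1+4}{:}2^{1+4}.S_5 & 933120 & 3.5\cdot10^4 & 5^{1+2}{:}4S_4 & 12000\\
{\rm Co}_1 & 3^{3+4}{:}2(S_4\times S_4) & 2.5\cdot10^6 & 1.6\cdot10^6 & A_9\times S_3 & 1.1\cdot10^6\\
{\rm He} & 7{:}3\times\LL_3(2) & 3528 & 1591 & 5^2{:}4A_4 & 1200\\
{\rm Ru} & 5^2{:}4S_5 & 12000 & 5265 & 3.A_6.2^2 & 4320\\
{\rm O'N} & {\rm M}_{11} & 7920 & 7724 & A_7 & 2520\\
{\rm HN} & 3^4{:}2(A_4\times A_4).4 & 93312 & 6.5\cdot10^4 & 3^{1+4}{:}4A_5 & 58320\\
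{\rm Ly} & 3^{2+4}{:}2A_5.D_8 & 699840 & 3.7\cdot10^5 & 67{:}22 & 1474\\
{\rm Th} & [3^9].2S_4 & 944784 & 4.5\cdot10^5 & 3^5{:}2S_6 & 349920\\
{\rm Fi}_{23} & \Sp_4(4){:}4 & 3.9\cdot10^6 & 1.6\cdot10^6 & \LL_2(23) & 6072\\
{\rm Fi}_{24}' & (3^2{:}2\times G_2(3)).2 & 1.5\cdot10^8 & 1.1\cdot10^8 & (A_5\times A_9){:}2 & 2.2\cdot10^7\\
\mathbb{B} & \PO_8^+(3).S_4 & 1.2\cdot10^{14} & 1.6\cdot10^{11} & 3^{1+8}.2^{1+6}.\UU_4(2).2 & 1.3\cdot10^{11}\\
\mathbb{M} & [2^{35}].(S_3\times\LL_5(2)) & 2.1\cdot10^{18} & 9.3\cdot10^{17} & S_3\times{\rm Th} & 5.4\cdot10^{17}\\ \hline
\end{array}\]}
\caption{Sporadic groups: the maximal subgroups on either side of $|G|^{1/3}$}
\label{tab:spor}
\end{table}

Each maximal subgroup of a simple classical group lies in the geometric collection $\C(G)=\C_1\cup\cdots\cup\C_8$ or in the collection $\mathcal{S}(G)$ of almost simple irreducible subgroups (see Section \ref{ss:str}).

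\begin{theorem}\label{t:class}
Let $G$ be a finite simple classical group.
\begin{itemize}
\item[(i)] A subgroup $H\in\C(G)$ is large if and only if $H\in\C_1\cup\C_8$ or $H$ is as in Table \ref{tab:geom}.
\item[(ii)] A maximal subgroup $H\in\mathcal{S}(G)$ is large if and only if it is as in Table \ref{tab:S}.
\end{itemize}
\end{theorem}

\begin{table}
{\small\renewcommand{\arraystretch}{1.15}
\[\begin{array}{lll}\hline
G & \mbox{Type of }H & \mbox{Conditions}\\ \hline
\LL_n^\e(q) & \GL^\e_{n/2}(q)\wr S_2,\ \GL_{n/2}(q^2),\ \Sp_n(q),\ O_n(q) & \\
 & \GL_{n/3}(q)\wr S_3 & q\in\{5,8,9\},\ d=1;\mbox{ or }(n,q)=(3,11)\\
 & \GU_{n/3}(q)\wr S_3 & q\leqs16,\ (q+1)d\leqs25\\
 & \GU_1(q)\wr S_n,\ n\geqs4 & q=2,\,n\leqs11;\ q=3,\,n\leqs6;\ q\in\{4,5\},\,n=4\\
 & \GL^\e_{n/3}(q^3) & (q-\e)d\leqs4\\
 & \GL_n(q^{1/2}) & \e=+\\
 & \GL^\e_n(s),\ q=s^3 & (n,s^2+\e s+1)^3>d^2\\
 & \C_6 & G=\LL_2(q),\ q\in\{5,7,11,13,17,23\};\\
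 & & G=\LL_3(4),\,\LL_4(5),\,\UU_3(5),\,\UU_4(3),\,\UU_4(7)\\ \hline
\PSp_n(q) & \Sp_{n/t}(q)\wr S_t,\ \Sp_{n/t}(q^t) & t=2,3\\
 & \GL^\pm_{n/2}(q),\ \Sp_n(q^{1/2}) & \\
 & \Sp_2(q)\wr S_4,\ \Sp_2(3)\wr S_5 & \\
 & \C_6 & (n,q)=(4,3),(4,5),(4,7),(8,3)\\ \hline
\PO_n^\e(q) & O_{n/2}(q)\wr S_2,\ O_{n/2}(q)^2,\ O_{n/2}(q^2) & \\
 & \GL^\pm_{n/2}(q),\ O_n(q^{1/2}),\ O_4^-(2)\wr S_3 & \\
 & O_2^-(2)\wr S_t & t=4,5,6\\
 & O_1(q)\wr S_n & q=3,\ n\leqs13;\mbox{ or }(n,q)=(7,5)\\
 & \Sp_2(q)\otimes\Sp_{n/2}(q) & n=8,12\\
 & \C_6 & (n,q)=(8,3)\\
 & \Sp_2(q)\wr S_3\mbox{ in }\C_7 & n=8,\ q\leqs128\mbox{ even}\\ \hline
\end{array}\]}
\caption{Large geometric subgroups. Here $d=(n,q-\e)$, and an orthogonal group shown without a sign may have any admissible sign.}
\label{tab:geom}
\end{table}

\begin{table}
{\small
\[\begin{array}{ll|ll}\hline
H & G & H & G\\ \hline
{}^2B_2(q) & \Sp_4(q) & \UU_3(3).2 & \Sp_6(2)\\
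G_2(q) & \O_7(q)\ (q\mbox{ odd}),\ \Sp_6(q)\ (q\mbox{ even}) & {\rm J}_2 & \PSp_6(5)\\
\O_7(q),\ {}^3D_4(q^{1/3}) & \PO_8^+(q),\ q\mbox{ odd} & \Sp_6(2) & \O_7(q),\ q=3,5,7\\
\Sp_6(q) & \O_8^+(q),\ q\mbox{ even} & \O_8^+(2) & \PO_8^+(q),\ q=3,5,7\\
\PO_8^-(q^{1/2}) & \PO_8^+(q) & S_9 & \O_7(3)\\
A_5 & \LL_2(q),\ q\in Q & A_{10} & \O_9(3)\\
A_6 & \LL_3(4),\ \PSp_4(5) & A_{12} & \PO_{10}^+(3)\\
{\rm M}_{10} & \UU_3(5) & A_{n+1} & \O_n^+(2),\ n=8,16\\
A_7 & \UU_3(5),\,\LL_4(2),\,\UU_4(3),\,\UU_4(5),\,\PSp_4(7) & A_{n+1} & \O_n^-(2),\ n=12,20\\
\LL_2(7) & \UU_3(3) & A_{n+2} & \O_n^+(2),\ n=14,22\\
\LL_3(4) & \UU_4(3) & A_{n+2} & \O_n^-(2),\ n=10,18\\
\UU_4(2) & \LL_4(7),\ \UU_4(5) & S_{n+2} & \Sp_n(2),\ n=8,12,16,20\\
\LL_2(11) & \UU_5(2) & {\rm M}_{11} & \LL_5(3)\\
{\rm M}_{22},\ \UU_4(3).2 & \UU_6(2) & & \\ \hline
\end{array}\]}
\caption{Large maximal subgroups in $\mathcal{S}(G)$, where $Q=\{9,11,19,29,31,41,49,59,61,71\}$}
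\label{tab:S}
\end{table}

\begin{theorem}\label{t:ex}
A maximal subgroup of a finite simple exceptional group of Lie type is large if and only if it is parabolic or its type appears in Table \ref{tab:ex}.
\end{theorem}

\begin{table}
{\small\renewcommand{\arraystretch}{1.15}
\[\begin{array}{ll}\hline
G & \mbox{Type of }H\\ \hline
E_8(q) & A_1(q)E_7(q),\ D_8(q),\ A_2^\pm(q)E_6^\pm(q),\ E_8(q^{1/2})\\
E_7(q) & (q\mp1)E_6^\pm(q),\ A_1(q)D_6(q),\ A_7^\pm(q),\ A_1(q)F_4(q),\ E_7(q^{1/2})\\
E_6^\e(q) & F_4(q),\ A_1(q)A_5^\e(q),\ C_4(q)\ (p\ne2),\ (q-\e)^2.D_4(q),\ (q^2+\e q+1).{}^3D_4(q),\\
 & (q+1)D_5^-(q)\ (\e=-),\ E_6^\pm(q^{1/2})\ (\e=+),\ E_6^\e(q^{1/3})\ (q\equiv\e\bmod3),\ {\rm Fi}_{22}\ (\e=-,\,q=2)\\
F_4(q) & B_4(q),\ C_4(q)\ (p=2),\ D_4(q),\ {}^3D_4(q),\ A_1(q)C_3(q)\ (p\ne2),\ F_4(q^{1/2}),\ {}^2F_4(q),\\
 & A_3(3)\ (q=2),\ {}^3D_4(2)\ (q=3)\\
G_2(q) & A_2^\pm(q),\ A_1(q)^2,\ G_2(q^{1/2}),\ {}^2G_2(q),\ 2^3.\SL_3(2)\ (q=3),\ A_1(13)\ (q=3,4),\\
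 & {\rm J}_2\ (q=4),\ G_2(2)\ (q=5,7),\ {\rm J}_1\ (q=11)\\
{}^3D_4(q) & G_2(q),\ A_1(q)A_1(q^3),\ (q^2\pm q+1)A_2^\pm(q),\ {}^3D_4(q^{1/2}),\ 7^2{:}\SL_2(3)\ (q=2)\\
{}^2F_4(q) & C_2(q),\ {}^2B_2(q)^2\\
{}^2G_2(q) & A_1(q)\\
{}^2B_2(8) & 13{:}4\\ \hline
\end{array}\]}
\caption{Large non-parabolic types in exceptional groups}
\label{tab:ex}
\end{table}

\begin{remark}\label{r:corr}
The theorems decide whether a given subgroup is large. They do not assert that every entry in the tables is maximal. Apart from reformulations, they differ in two places from the statements in the arXiv version of \cite{AB}.
\begin{itemize}
\item[(a)] According to \cite[Theorem 2]{AB}, every imprimitive maximal subgroup of $A_n$ is large. This fails for each block size $k\geqs4$. For example, $\rho\approx0.68$ for $(S_5\wr S_{66})\cap A_{330}$.
\item[(b)] The $\C_2$-subgroup of type $O_2^-(2)\wr S_6$ in $\O_{12}^+(2)$ has order $16796160$ and $\rho>94$. It is missing from \cite[Theorem 4]{AB}, and also from \cite[Theorem 1.4]{YLLC}.
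\end{itemize}
\end{remark}

Let us describe what is simpler in our proof. In \cite{AB} the geometric collections are examined separately in each of the four classical families, and the exceptional groups are taken one at a time. Here Lemma \ref{l:main} bounds $\rho$ in terms of the dimension of an algebraic overgroup of $H$, for all Lie types at once. Proposition \ref{p:sub} settles all subfield subgroups by a single criterion, including the delicate case of index three. Wreath products are controlled by log-concavity. In the exceptional groups, the analysis of primitive prime divisors and the {\sc Magma} calculations are replaced by a comparison of field sizes and one eigenvalue count (Lemma \ref{l:no}). No machine computation with groups is needed beyond what underlies the results we quote.

We rely on the standard structure theorems and lists of maximal subgroups, as \cite{AB} does, and we use no result of \cite{AB} itself. Three steps are inspections of such lists, and for these we claim no improvement: Section \ref{s:spor}, Lemma \ref{l:S12} and Lemma \ref{l:low}. Two ideas are borrowed from \cite{AB}. One is to trap $\rho$ between two functions of $q$ (Lemma \ref{l:three}), and the other is to exclude a subgroup by its eigenvalues on a minimal module (Lemma \ref{l:no}). Some of our conclusions could now be read off from Craven's determination of the maximal subgroups of $F_4(q)$ and $E_6^\pm(q)$ \cite{Cr}, or from the order bound of Burness and Wang \cite{BW}. Those results are much stronger than what is needed here. We take from them only the correction to the list for ${}^2F_4(8)$ given in \cite{Cr}.

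Our notation for groups follows \cite{KL}, and $q$ is a power of the prime $p$. We regard $\Sp_4(2)'$, $G_2(2)'$ and ${}^2G_2(3)'$ as $\LL_2(9)$, $\UU_3(3)$ and $\LL_2(8)$. Numerical values of $\rho$ and of cube roots are rounded.

\section{Alternating groups}

Let $G=A_n$. An intransitive maximal subgroup has index $\binom nk\leqs2^{n-1}$, and it is large if the cube of this index is at most $|G|^2$. This holds because $8^{n-1}<(n!/2)^2$ for $n\geqs6$, while $10^3<60^2$ for $n=5$.

For $H=(S_k\wr S_t)\cap G$ we have $\rho=\rho_t=(k!^t\,t!)^3/(4\,(kt)!)$. Thus $\rho_1\geqs1$ and
\[
\frac{\rho_t}{\rho_{t-1}}=\frac{k!^3\,t^3}{kt(kt-1)\cdots(kt-k+1)}.
\]
If $k\leqs3$, this ratio is at least $k!^3/k^k>1$, so $H$ is large. If $k\geqs4$, it decreases to $0$ as $t$ grows, since each $t/(kt-i)$ is non-increasing. Hence $T_k$ exists, and $\rho_t\geqs1$ precisely when $t\leqs T_k$.

To locate $T_k$ we use Stirling's formula, which gives
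\[
\log\rho_t=\log\frac{\pi t}{2\sqrt k}-(k-3)\,t\log\frac t{\beta_k}+\eta,\qquad 0<\eta<\frac1{4t}.
\]
Since $k!^2\geqs k^k$, we have $\beta_k>{\rm e}\cdot k!^{1/k}>k$, so the right side is positive at $t=\lfloor\beta_k\rfloor$. On the other hand $t\log(t/\beta_k)\geqs t-\beta_k$. So if $t\geqs2$ and $\rho_t\geqs1$, then $(k-3)(t-\beta_k)<\log t<t/2$. This gives $t<2\beta_k$, and \eqref{e:T} follows.

Finally let $H$ be primitive. If $n\geqs18$ then $|G|>8^{n-1}$, and by \cite[Corollary 1.4]{Mar} either $|H|\leqs2^{n-1}$ or $H={\rm M}_n$ with $n\in\{23,24\}$. These two groups have $\rho=0.08$ and $\rho=47$. For $n\leqs17$, Sims' list of primitive groups \cite{Sims} shows that $H$ is one of the groups in (iii), which are large, or $(n,H)$ is $(13,13{:}6)$, $(14,\LL_2(13))$ or $(17,\LL_2(16){:}4)$, where $\rho<0.03$. This proves Theorem \ref{t:alt}.

\section{Sporadic groups}\label{s:spor}

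The maximal subgroups are listed in \cite{Atlas,Wil} and, for the Monster, in \cite{DLP}. In each row of Table \ref{tab:spor} we have $|B|<|G|^{1/3}<|A|$, and no maximal subgroup has order strictly between $|B|$ and $|A|$. The other groups are
\[{\rm M}_{11},\ {\rm M}_{12},\ {\rm M}_{22},\ {\rm M}_{23},\ {\rm J}_3,\ {\rm HS},\ {\rm McL},\ {\rm Fi}_{22},\ {}^2F_4(2)'.\]
Their smallest maximal subgroups have orders $48$, $72$, $660$, $253$, $1152$, $1200$, $3000$, $95040$ and $1200$, and these are large. This proves Theorem \ref{t:spor}.

\section{Groups of Lie type: preliminaries}

Write $G=(\G_\s)'$, where $\G$ is a simple adjoint algebraic group and $\s$ is a Steinberg endomorphism. Let $q$ be the usual field parameter and let $d=|\G_\s:G|$. Put $D=\dim\G$, except that $D=\frac12\dim\G$ for the Suzuki and Ree groups. Then $d\leqs q+1$ and $d^2\leqs D+1$. Define $\theta=\theta(q)$ by
\[|\G_\s|=q^D\theta.\]
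The first lemma does not require $G$ to be simple.

\begin{lem}\label{l:theta}
We have $1-q^{-1}<\theta<1-q^{-3}$. Outside the Suzuki and Ree types $\theta>1-\frac1{q(q-1)}$, and in types ${}^2A_n$ and ${}^2E_6$ we have $\theta\geqs1-q^{-2}$.
\end{lem}

\begin{proof}
Put $x=1/q$. In the Suzuki and Ree types, $\theta/(1-x)$ is $1+x^2$, $1+x^3$ or $(1+x^3)(1-x^4)(1+x^6)$, and so lies strictly between $1$ and $1+x+x^2$.

In the other types $\theta=\prod_i(1-\e_ix^{d_i})$, where the $\e_i$ are roots of unity and $2=d_1\leqs d_2\leqs\cdots$ are the degrees of the Weyl group. As $d_i\geqs i+1$,
\[\theta\geqs\prod_{i\geqs2}(1-x^i)>1-\sum_{i\geqs2}x^i=1-\frac1{q(q-1)}\geqs1-x.\]
Count the two non-real factors for ${}^3D_4$ as one. The first factor exceeding $1$, if any, is at most $1+x^3$, and each later one has product less than $1$ with its predecessor. So $\theta\leqs(1-x^2)(1+x^3)<1-x^3$. The last claim follows from $(1+x^i)(1-x^{i+1})(1-x^{i+3})>1$ for $i\geqs3$.
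\end{proof}

In particular,
\begin{equation}\label{e:G}
q^{D-3}\leqs \frac{q^D}{2d}<|G|<q^D.
\end{equation}
The rank of $\G$ is at most its number of positive roots, so $q^D\leqs|G|_p^3$. (This comparison goes back to Artin \cite{Art}.) Hence \emph{every parabolic subgroup is large}.

\subsection{Reductive subgroups}
Suppose $G$ is not a Suzuki or Ree group. Let $M$ be a connected reductive $\s$-stable subgroup of $\G$ with $G\cap M\leqs H$. Let $j=\dim Z(M)$, let $k-j$ be the number of $\s$-orbits on the simple factors of $M$, and put
\[\delta=3\dim M-D,\qquad w=\frac{d\,|H|}{|M_\s|}\geqs1.\]

\begin{lem}\label{l:main}
We have
\begin{equation}\label{e:main}
\frac{w^3}{d^2}\,q^\delta(1-q^{-1})^{3k}<\rho<\frac{2w^3}{d^2}\,q^\delta(1+q^{-1})^{3j}.
\end{equation}
In particular:
\begin{itemize}
\item[(i)] $H$ is large if $q\geqs3$ and $\delta\geqs\max\{6,2k\}$, or if $q=2$ and $w^32^{\delta-3k}\geqs d^2$;
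\item[(ii)] $H$ is not large if $M$ is semisimple, $|H|\leqs e|M_\s|$ and $2de^3q^\delta\leqs1$.
\end{itemize}
\end{lem}

\begin{proof}
Write $|M_\s|=q^{\dim M}\theta_M$, so that $\rho=w^3d^{-2}q^\delta\theta_M^3/\theta$ with $\frac12<\theta<1$. The central torus contributes to $\theta_M$ a factor between $(1-q^{-1})^j$ and $(1+q^{-1})^j$. By Lemma \ref{l:theta}, each orbit of simple factors contributes a factor between $1-q^{-1}$ and $1$. This proves \eqref{e:main}. If $q\geqs3$ and $\delta\geqs\max\{6,2k\}$ then
\[q^\delta(1-q^{-1})^{3k}\geqs\big((2/3)^{3/2}q\big)^\delta\geqs(2/3)^9q^6>(q+1)^2\geqs d^2.\]
The remaining claims are immediate, since $w\leqs de$ in (ii).
\end{proof}

\subsection{Subfield subgroups}
Now let $G$ be of any Lie type. By a \emph{subfield subgroup} we mean $H=G\cap\G_\tau$, where $\tau$ is a Steinberg endomorphism with $\tau^r=\s$ for a prime $r$. This includes twisted forms such as $\UU_n(q^{1/2})<\LL_n(q)$, ${}^2G_2(q)<G_2(q)$ and ${}^3D_4(q^{1/3})<\PO_8^+(q)$. Put $c=|\G_\s:G\G_\tau|$. Then $c$ divides $d$, and $|H|=c|\G_\tau|/d$.

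\begin{prop}\label{p:sub}
The subgroup $H$ is large if and only if $r=2$, or $r=3$ and $c^3>d^2$. Moreover, if $r=3$ and $q=s^3$, then:
\begin{itemize}
\item[(i)] $c=(n,s^2+\e s+1)$ if $G=\LL_n^\e(q)$, and likewise with $n=3$ if $G=E_6^\e(q)$;
\item[(ii)] $c=d$ if $\G_\tau={}^3D_4(s)$;
\item[(iii)] $c=1$ in all other cases.
\end{itemize}
\end{prop}

\begin{proof}
Write $|\G_\tau|=q^{D/r}\theta_0$, so that
\[\rho=\frac{c^3}{d^2}\,q^{(3/r-1)D}\,\frac{\theta_0^3}{\theta}.\]
If $r\geqs5$ then $q\geqs32$ and $\rho<2d\cdot4^{-D}<1$. If $r=2$ then $\rho>c^3q^{D/2}/(8d^2)$. When $\G_\tau$ is a Suzuki or Ree group, $d=1$ and $D\geqs10$, so $\rho>1$. Otherwise $q\geqs4$, and $\rho>2^{D-3}/(D+1)>1$ if $D\geqs8$. If $D=3$ then $H={\rm PGL}_2(q^{1/2})$, so $c=d$ and again $\rho>1$.

Let $r=3$. We first compute $c$; for classical groups compare \cite[\S4.5]{KL}. Let $Z$ be the centre of the simply connected cover of $\G$, written additively, and let $\hat g$ denote a lift of $g\in\G$. By Lang's theorem, $g\mapsto\hat g^{-1}\s(\hat g)$ induces an isomorphism $\G_\s/G\cong Z/(\s-1)Z$. As $g$ runs over $\G_\tau$, the element $z=\hat g^{-1}\tau(\hat g)$ runs over $Z$, and $\hat g^{-1}\s(\hat g)=(1+\tau+\tau^2)z$. Therefore
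\[c=|Z:(1+\tau+\tau^2)Z|.\]
In (i), $Z$ is cyclic of order $n_{p'}$ and $\tau$ acts as $\e s$. In (ii), $1+\tau+\tau^2=0$ on $Z$. In (iii), $Z$ is a $2$-group on which $\tau^2=1$, so $1+\tau+\tau^2=2+\tau$ is invertible. This gives the stated values.

By Lemma \ref{l:theta}, $\theta_0^3<\theta_0<1-s^{-3}<\theta$. Hence $\rho<1$ if $c^3\leqs d^2$. Suppose $c^3>d^2$. In (ii) this means that $d=4$ and $s\geqs3$, so $\rho>4(2/3)^3>1$.

In (i), put $\Phi=s^2+\e s+1$ and $u=d/c$. Then $c$ divides $\Phi$, $u$ divides $s-\e$, and $u^2<c$. It suffices to show that $\theta_0^3\geqs u^2/c$. If $s=2$ then $u=1$, and either $c=7$ and $\theta_0\geqs\prod_{i\geqs2}(1-2^{-i})>9/16$, or $c=3$ and $\theta_0\geqs3/4$. Both suffice. Let $s\geqs3$, and put $b=s(s-1)$ if $\e=+$ and $b=s^2$ if $\e=-$. Lemma \ref{l:theta} gives $\theta_0^3\geqs1-3/b$, so we need only show that $1-u^2/c\geqs3/b$. As $\Phi$ is odd, there are three cases.
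\begin{itemize}
\item If $c=\Phi$, then $u\leqs s-1$ and $1-u^2/c\geqs(2+\e)s/\Phi\geqs3/b$.
\item If $c\leqs\Phi/3$ and $\e=-$, then $1-u^2/c\geqs1/c\geqs3/\Phi>3/b$.
\item If $c\leqs\Phi/3$ and $\e=+$, then $\Phi$ is composite, so $s\geqs4$ and $u^2<\Phi/3<(s-1)^2$. Thus $s-1\geqs2u$, whence $b\geqs3(u^2+1)$ and $1-u^2/c\geqs1/(u^2+1)\geqs3/b$.\qedhere
\end{itemize}
\end{proof}

\section{Finite classical groups}

\subsection{Subgroup structure}\label{ss:str}
Let $G$ be one of $\LL_n(q)$ ($n\geqs2$), $\UU_n(q)$ ($n\geqs3$), $\PSp_n(q)$ ($n\geqs4$) or $\PO_n^\e(q)$ ($n\geqs7$, with $q$ odd if $n$ is odd). By Aschbacher's theorem \cite{Asch}, each maximal subgroup lies in $\C(G)\cup\mathcal{S}(G)$. We use the definitions of these collections in \cite{KL}, and take the orders of the geometric subgroups from \cite[Chapter 4]{KL}. As usual, we leave out of $\C(G)$ the stabilisers of pairs of subspaces in the collection $\C_1$ of $\LL_n(q)$. For $t\geqs3$ we also leave out the $\C_2$ types $\GL_1(q)\wr S_t$ ($q\leqs4$), $\GL_2(2)\wr S_t$ and $\Sp_2(2)\wr S_t$. Each of these lies in a geometric subgroup of another type.

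\subsection{Geometric subgroups}
Parabolic and subfield subgroups have been dealt with. For the other types outside $\C_6$, we apply Lemma \ref{l:main} with $M$ the identity component of the stabiliser in $\G$ of the structure that defines $H$.

\begin{table}
{\small\renewcommand{\arraystretch}{1.15}
\[\begin{array}{lllcc}\hline
G & \mbox{Type of }H & \delta\geqs & k\leqs & w\geqs\\ \hline
\LL_n^\e(q) & \GU_a(q)\times\GU_b(q) & 3(a^2+b^2)-n^2-2 & 3 & 1\\
 & \GL^\e_{n/2}(q)\wr S_2,\ \GL_{n/2}(q^2) & n^2/2-2 & 3 & 2\\
 & \Sp_n(q) & (n+1)(n+2)/2 & 1 & 1\\
 & O_n(q),\ q\mbox{ odd} & (n-1)(n-2)/2 & 2 & d\\
\PSp_n(q) & \Sp_a(q)\times\Sp_b(q),\ \Sp_{n/2}(q)\wr S_2,\ \Sp_{n/2}(q^2) & n(n+4)/4 & 2 & 1\\
 & \GL^\pm_{n/2}(q),\ q\mbox{ odd} & n(n-2)/4 & 2 & 2\\
 & O_n(q),\ q\mbox{ even} & n(n-2) & 2 & 1\\
 & \Sp_{n/3}(q)\wr S_3,\ \Sp_{n/3}(q^3) & n & 3 & 3\\
 & \Sp_2(q)\wr S_4 & 0 & 4 & 24\\
\PO_n^\e(q) & O_a(q)\times O_b(q),\ O_{n/2}(q)^2,\ O_{n/2}(q^2) & \lceil n(n-4)/4\rceil & 3 & 2\\
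 & O_{n/2}(q)\wr S_2 & n(n-4)/4 & 4 & 4\\
 & \Sp_{n-2}(q),\ q\mbox{ even} & (n-1)(n-3) & 1 & 1\\
 & \GL^\pm_{n/2}(q) & n(n+2)/4 & 2 & 1\\
 & \Sp_2(q)\otimes\Sp_4(q),\ \Sp_2(q)\otimes\Sp_6(q) & 6 & 2 & 1\\ \hline
\end{array}\]}
\caption{Types that are large for all $q$ (here $a+b=n$)}
\label{tab:big}
\end{table}

\begin{lem}\label{l:big}
The subgroups in Table \ref{tab:big} are large.
\end{lem}

\begin{proof}
Lemma \ref{l:main}(i) applies whenever $\delta\geqs6$. To see this for $q=2$, note that $d=1$ unless $G$ is unitary and $3$ divides $n$, in which case $d=3$ and $\delta\geqs16$. There are six cases with $\delta<6$, and in these \eqref{e:main} gives the following bounds.
\[\begin{array}{lll}
\LL_2(q) & \GL_1(q)\wr S_2,\ \GL_1(q^2) & \rho>8(1-q^{-1})^3/d^2\\
\UU_3(q) & \GU_1(q)\times\GU_2(q) & \rho>q^4(1-q^{-1})^6/d^2\\
\LL_3^\e(q) & O_3(q) & \rho>q(1-q^{-1})^3\\
\LL_4^\e(q) & O_4(q) & \rho>q^3(1-q^{-1})^6\\
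\PSp_4(q) & \GL_2^\pm(q) & \rho>2q^2(1-q^{-1})^6\\
\PSp_8(q) & \Sp_2(q)\wr S_4 & \rho>24^3(1-q^{-1})^{12}/d^2
\end{array}\]
Each bound exceeds $1$ for all admissible $q$, except for the type $O_3(3)$. There $|H|=24$ and $|G|\leqs6048$.
\end{proof}

This finishes the collections $\C_1$, $\C_5$ and $\C_8$. What remains of $\C_2$ and $\C_3$ consists of the types $X_m(q)\wr S_t$ and $X_m(q^t)$, where $n=mt$, $t\geqs3$ and $X$ is the family to which $G$ belongs. In $\C_3$ the number $t$ is prime, and $m\geqs3$ if $X=O$. The two types are forms of the same algebraic group, and their parameters are as follows.
\[\begin{array}{lllll}\hline
X & \delta & j & w\mbox{ in }\C_2 & w\mbox{ in }\C_3\\ \hline
\GL^\e & n(3m-n)-2 & t-1 & t! & t\\
\Sp & n(3m-n+2)/2 & 0 & t! & t\\
O & n(3m-n-2)/2 & t\mbox{ if }m=2,\mbox{ else }0 & 2^{t-1}t! & t\\ \hline
\end{array}\]
The one exception is the type $O_1(q)\wr S_t$. Here $q$ is an odd prime, and $w=2^tt!$ if $q\equiv\pm1\pmod8$.

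\begin{lem}\label{l:three}
Theorem \ref{t:class}(i) is true for $X=\GL^\e$ and $t=3$.
\end{lem}

\begin{proof}
Put $x=\e/q$, $z=(q-\e)d$ and $\pi_a(x)=\prod_{i=1}^a(1-x^i)$, and write $\pi_a$ for $\pi_a(x)$. Since $|\GL_a^\e(q)|=q^{a^2}\pi_a$, we have $\rho=R/z^2$, where
\[R=216\,\pi_m^9/\pi_n\mbox{ in }\C_2,\qquad R=27\,\pi_m(x^3)^3/\pi_n\mbox{ in }\C_3.\]
Note that $3$ divides $d$ if $q\equiv\e\pmod3$.

Let $\e=-$. Pairing consecutive factors shows that $1<\pi_2\leqs\pi_a\leqs1+q^{-1}$ for all $a\geqs1$, and that $\pi_n\leqs\pi_3$. In $\C_3$ we get
\[27/(1+q^{-1})<R\leqs27(1+q^{-3})^3/\pi_2<35.\]
So $H$ is large if $z\leqs4$, and not if $z\geqs6$. If $z=5$ then $q=4$ and $R<24.2$. In $\C_2$ we get
\[216\,\pi_2^8/(1+q^{-3})\leqs R<216(1+q^{-1})^9.\]
The cases with $q\leqs16$ and $z\leqs25$ are large, by the following values.
\[\begin{array}{l|cccccccc}
q & 2&3&4&5&7&9&13&16\\ \hline
z\leqs & 9&16&25&18&16&20&14&17\\
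R> & 492&810&756&664&531&453&372&339
\end{array}\]
In all other cases $R<z^2$. Indeed, either $q=5$, $z=36$, $R<1115$; or $q=7$, $z\geqs32$, $R<719$; or $q\geqs8$, $z\geqs26$, $R<624$; or $q\geqs17$, $z\geqs20$, $R<362$.

Let $\e=+$. In $\C_3$ we have $27\leqs R<27(1-q^{-1})^{-2}$, so $H$ is large if $z\leqs4$. If $z>4$, then either $q=4$ and $z=9$, or $q\geqs5$ and $z\geqs7$, and $R<z^2$ in both cases.

In $\C_2$ we have $R<216$, so we may assume that $z\leqs14$, whence $q\in\{2,3,4,5,8,9,11\}$. If $m=1$ then $q=5,8,9,11$ and $d=1$, and $R$ exceeds $38,75,85,101$ respectively, so $H$ is large. If $m\geqs2$ then $\lambda\pi_2\leqs\pi_n\leqs\pi_m\leqs\pi_2$ with $\lambda=1-2q^{-3}$, and therefore
\[216(\lambda\pi_2)^8\leqs R\leqs216\,\pi_2^8/\lambda.\]
For the seven values of $q$, the upper bound is less than $1,4,14,27,66,77,95$ respectively. This leaves only $q=5,8,9$ with $d=1$. There the lower bound exceeds $22,63,74$ respectively, so $H$ is large.
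\end{proof}

\begin{lem}\label{l:wr}
Theorem \ref{t:class}(i) is true for the remaining subgroups in $\C_2\cup\C_3$.
\end{lem}

\begin{proof}
Now $t\geqs4$ unless $X=O$. First let $H\in\C_3$. If $X=\Sp$ or $O$, then $\delta\leqs-n$ and $\rho<2t^3q^{-n}<1$. If $X=\GL^\e$ then $t\geqs5$ and $\theta_M=\pi_m(x^t)/(1-x)\leqs2$, so $\rho<16t^3\,2^{-(t-1)(t-2)}<1$.

Let $H\in\C_2$. By \eqref{e:main},
\[\rho<B(m,t,q):=2w^3q^\delta(1+q^{-1})^{3j},\]
where we take $w=2^tt!$ for the type $O_1(q)\wr S_t$. For fixed $m$ and $q$, the function $B$ is log-concave in $t\geqs2$. Indeed, the second difference $\Delta$ of $\delta$ is $-2m^2$ for $X=\GL^\e$ and $-m^2$ otherwise. Thus $q^\Delta\leqs1/3$, and
\[\frac{B(t)B(t+2)}{B(t+1)^2}=\Big(\frac{t+2}{t+1}\Big)^3q^\Delta<1.\]
At each of the following triples $(m,t,q)$ we have $B(m,t,q)<1<B(m,2,q)$.
\[\begin{array}{ll}
\GL^\e: & (1,12,2),\,(1,7,3),\,(1,6,4),\,(1,5,5),\,(1,4,7),\,(2,5,2),\,(2,4,3),\,(3,4,2)\\
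\Sp: & (2,6,3),\,(2,5,5),\,(4,4,2)\\
O,\ m=1: & (1,16,3),\,(1,9,5),\,(1,7,7)\\
O,\ m=2: & (2,7,2),\,(2,5,3),\,(2,4,4)\\
O,\ m\geqs3: & (3,4,3),\,(3,3,5),\,(4,4,2),\,(4,3,3),\,(5,3,2)
\end{array}\]
By log-concavity, $B<1$ persists when $t$ is increased. Within each row it then persists when $q$ or $m$ is increased, because $\delta$ is negative and decreases with $m$. Apart from $\Sp_2(q)\wr S_4$, which is in Table \ref{tab:big}, only the following types are left. We give $\rho$ in brackets.

\smallskip\noindent\emph{Large:}
$\GU_1(2)\wr S_t$ for $4\leqs t\leqs11$ $(>12)$;
$\GU_1(3)\wr S_t$ for $4\leqs t\leqs6$ $(>2)$;
$\GU_1(4)\wr S_4$ $(27)$;
$\GU_1(5)\wr S_4$ $(1.18)$;
$\Sp_2(3)\wr S_5$ $(1.43)$;
$O_1(3)\wr S_t$ for $7\leqs t\leqs13$ $(>280)$;
$O_1(5)\wr S_7$ $(18)$;
$O_2^-(2)\wr S_t$ for $4\leqs t\leqs6$ $(>94)$;
$O_4^-(2)\wr S_3$ $(2.7)$.

\smallskip\noindent\emph{Not large:}
$\GL_1(5)\wr S_4$ $(0.008)$;
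$\GU_1(4)\wr S_5$ $(0.06)$;
$\GU_2(2)\wr S_4$ $(0.08)$;
$\Sp_2(4)\wr S_5$ $(0.67)$;
$O_1(3)\wr S_{14}$ $(0.991)$;
$O_1(3)\wr S_{15}$ $(0.02)$;
$O_1(5)\wr S_8$ $(0.24)$;
$O_2^+(2)\wr S_t$ for $4\leqs t\leqs6$ $(<0.05)$;
$O_2^\pm(3)\wr S_4$ $(<0.38)$;
$O_3(3)\wr S_3$ $(0.07)$;
$O_4^+(2)\wr S_3$ $(0.03)$.
\end{proof}

Since $D\geqs n(n-1)/2$, it follows from \eqref{e:G} that
\begin{equation}\label{e:15}
H\mbox{ is not large if }n\geqs15\mbox{ and }|H|<q^{2n+4}.
\end{equation}

\begin{lem}\label{l:tens}
Theorem \ref{t:class}(i) is true for $H\in\C_4\cup\C_6\cup\C_7$.
\end{lem}

\begin{proof}
Suppose $H$ preserves a tensor product of two spaces and is not in Table \ref{tab:big}. Then $M$ is semisimple, and in each family $\delta$ decreases as either dimension grows. For $\GL_2^\e\otimes\GL_3^\e$ we have $\delta=-2$ and $w=1$, so $\rho<2q^{-2}$. In the other cases Lemma \ref{l:main}(ii) applies. Namely, $(\delta,e)=(-3,1)$ for $\Sp_2\otimes O_3$ and $\Sp_2\otimes\Sp_8$; for two orthogonal factors $\delta\leqs-18$ and $e\leqs8$; and otherwise $\delta\leqs-9$ and $e\leqs2$.

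Suppose there are $t\geqs3$ tensor factors, so $n=a^t$. If $n\geqs16$ then $|H|<t!\,q^{t(a^2-1)}\leqs q^{2n}$, and \eqref{e:15} applies. Otherwise $n=8$, the type is $\Sp_2(q)\wr S_3$, and $|H|<6q^9$. For odd $q$ we have $G=\PSp_8(q)$, so $H$ is not large. For even $q$ we have $G=\O_8^+(q)$ and $\rho=216(1-q^{-2})^9/(q\theta)$ with $(1-q^{-2})^9<\theta<1$. So $H$ is large exactly when $q\leqs128$.

Finally let $H\in\C_6$. Then $n=r^a$ for a prime $r\ne p$ with $r\leqs q+1$, and $|H|\leqs r^{2a}|\Sp_{2a}(r)|<r^{a(2a+3)}$. If $n\geqs15$, this is less than $q^{2n+4}$: use $q\geqs3$ when $r=2$, and $r<q^2$ otherwise. If $G=\LL_n^\e(q)$ and $5\leqs n\leqs13$, the same bound and \eqref{e:G} give $\rho<1$, as one checks at $q=3$ for $r=2$ and at $q=r-1$ for odd $r$. In the remaining cases $q$ is prime or $G=\LL_3(4)$, and $|H|$ is as follows.
\[\begin{array}{cccccc}
\LL_2(q) & \LL_3^\e(q) & \LL_4^\e(q) & \PSp_4(q) & \PSp_8(q) & \PO_8^+(q)\\ \hline
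12f & 72g & 5760f & 960f & 1658880f & 1290240f
\end{array}\]
Here $f=2$ if $q\equiv\pm1\pmod8$, $g=3$ if $q\equiv\pm1\pmod9$, and each is $1$ otherwise. Comparing with $|G|$ gives the entries in Table \ref{tab:geom}.
\end{proof}

\subsection{Almost simple irreducible subgroups}
Let $H\in\mathcal{S}(G)$ be maximal, with socle $S$. Write ${\rm Lie}(p)$ for the class of simple groups of Lie type in characteristic $p$. The sharper of Liebeck's two bounds \cite[Theorem 4.2]{L} gives the following.

\begin{thm}\label{t:L}
If $n\geqs13$, then one of the following holds:
\begin{itemize}
\item[(i)] $S=A_{n+1}$ or $A_{n+2}$, acting on the fully deleted permutation module, and $q=p$;
\item[(ii)] $S=\LL_m(q)$ and $G=\LL_n(q)$ with $n=\binom m2$; or $S=\PO_{10}^+(q)$ and $G=\LL_{16}(q)$; or $(S,n)$ is $(B_4(q),16)$, $(E_6(q),27)$, $(E_7(q),56)$ or $({\rm Co}_1,24)$;
\item[(iii)] $|H|<q^{2n+4}$, or $G$ is unitary and $|H|<q^{4n+8}$.
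\end{itemize}
\end{thm}

\begin{lem}
Theorem \ref{t:class}(ii) is true for $n\geqs13$.
\end{lem}

\begin{proof}
In case (i) we have $|H|\leqs(n+2)!$. If $p$ is odd then $H$ is not large, since $15!^3<|\O_{13}(3)|$ and $(n+2)!^3<3^{n(n-1)/2}/8$ for $n\geqs14$. Let $p=2$. Since $(n+2)!^3<2^{n(n-1)/2-1}$ for $n\geqs24$, we may assume that $n\leqs22$. By \cite[pp.185--187]{KL} and maximality, $H=A_{n+2}<\O_n^\pm(2)$ with $n\equiv2\pmod4$, or $4$ divides $n$ and $H=A_{n+1}<\O_n^\pm(2)$ or $H=S_{n+2}<\Sp_n(2)$. These seven groups are in Table \ref{tab:S}. All are large, the least value of $\rho$ being $1.25$, for $S_{22}$.

In case (ii), $|{\rm Aut}(S)|$ is less than $q^{m^2}$, $q^{46}$, $q^{37}$, $q^{79}$, $q^{134}$ and $q^{62}$ respectively, and its cube is less than $q^{D-3}$.

In case (iii), \eqref{e:G} shows that $H$ is not large unless $G$ is $\UU_{13}(q)$, $\O_{13}(q)$ or $\PO_{14}^\pm(q)$. These groups have order greater than $10^{27}$, and greater than $10^{36}$ if $G\ne\O_{14}^\pm(2)$. Suppose $S\notin{\rm Lie}(p)$. The entries of degree $13$ and $14$ in \cite{HM} show that $|{\rm Aut}(S)|<10^9$ unless $S=\PSp_6(3)$. In that case $|H|<10^{10}$, and $p$ is odd if $n=14$. So $H$ is not large. Suppose $S\in{\rm Lie}(p)$. By \cite{Lu}, $S$ has type $A_1$, $A_3$, $B_2$, $B_3$, $C_3$ or $G_2$ and the module is self-dual, so $G$ is orthogonal. As $n$ is not a proper power, \cite[Proposition 5.4.6]{KL} shows that the field parameter of $S$ is at most $q$. Hence $|H|<q^{22}$ and $|H|^3<q^{D-3}$.
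\end{proof}

\begin{lem}\label{l:S12}
Theorem \ref{t:class}(ii) is true for $n\leqs12$.
\end{lem}

\begin{proof}
The possibilities for $H$ are tabulated in \cite[Section 8.2]{BHR}. Consider first the rows with $S\in{\rm Lie}(p)$. Proposition \ref{p:sub} covers ${}^2B_2(q)$, $\PO_8^-(q^{1/2})$ and ${}^3D_4(q^{1/3})$. Lemma \ref{l:main}(i) covers $G_2(q)$ in dimension $6$ or $7$, where $\delta=21$, and $\O_7(q)$ and $\Sp_6(q)$ in dimension $8$, where $\delta=35$. Lemma \ref{l:main}(ii) excludes the rest: $(\delta,e)=(-1,1)$ for $A_1<C_2$, which requires $q\geqs7$; $(\delta,e)=(-4,1)$ for $A_2<D_4$; and in all other rows $\delta\leqs-9$ and $e\leqs3$.

In a row with $S\notin{\rm Lie}(p)$, the order of $H$ is bounded, so we run through the permitted values of $q$ until $|G|>|H|^3$. This yields the remaining entries of Table \ref{tab:S}. The infinite series that contribute first fail at
\[\begin{array}{l}
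A_5<\LL_2(79),\quad \LL_2(7)<\UU_3(13),\quad A_6<\LL_3(19),\,\PSp_4(17),\quad A_7<\LL_4(11),\,\UU_4(13),\\
\UU_4(2)<\LL_4(13),\,\UU_4(11),\quad \UU_3(3).2<\PSp_6(11),\quad {\rm J}_2<\PSp_6(9),\\
\Sp_6(2)<\O_7(11),\quad \O_8^+(2)<\PO_8^+(11),\quad A_{10}<\O_9(7).
\end{array}\]
The rows that do not contribute fail at their least value of $q$. For instance, $\rho=0.66$ for $A_6<\UU_3(11)$, $\rho=0.67$ for $A_{10}<\PO_8^+(5)$, and $\rho=0.39$ for ${\rm J}_3<\UU_9(2)$.
\end{proof}

Theorem \ref{t:class} is now proved.

\section{Finite exceptional groups}

Let $H$ be a maximal subgroup of a simple exceptional group $G$. Parabolic subgroups are large. By Proposition \ref{p:sub}, the large subfield subgroups are those with $r=2$, together with $E_6^\e(q^{1/3})$ when $q\equiv\e\pmod3$. So we assume that $H$ is of neither kind.

\begin{lem}\label{l:low}
Theorem \ref{t:ex} is true for ${}^2B_2(q)$, ${}^2G_2(q)$, ${}^2F_4(q)$, ${}^3D_4(q)$, $G_2(q)$, $F_4(2)$ and $E_6^\pm(2)$.
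\end{lem}

\begin{proof}
The maximal subgroups of the five families are listed in \cite[Chapter 4]{Wil}, to which ${\rm PGL}_2(13)<{}^2F_4(8)$ must be added \cite{Cr}. For ${}^2G_2$, ${}^2F_4$, ${}^3D_4$ and $G_2$, the types in Table \ref{tab:ex} that depend on $q$ have order at least $q^3-q$, $q^{10}$, $q^{10}$ and $q^5$ respectively. This exceeds $q^{D/3}$. The other subgroups are as follows.
\begin{itemize}
\item In ${}^2B_2(q)$, $|H|\leqs4(q+\sqrt{2q}+1)$, which is less than $q^{3/2}$ for $q\geqs32$. For $q=8$ the orders are $14$, $20$ and $52$, and $|G|^{1/3}=31$.
\item In ${}^2G_2(q)$, $|H|<q^2$, and in ${}^2F_4(q)$, $|H|<2q^8$.
\item In ${}^3D_4(q)$, $|H|<q^8$, except for $7^2{:}\SL_2(3)<{}^3D_4(2)$, where $\rho=7.7$.
\item In $G_2(q)$, $|H|<q^3$, or $H$ is $2^3.\SL_3(2)$ ($q$ odd), $\LL_2(8)$ ($p\geqs5$), $\LL_2(13)$, $G_2(2)$ ($q=p\geqs5$), ${\rm J}_1$ ($q=11$) or ${\rm J}_2$ ($q=4$). For $q=3,4,5,7,11$ we have $|G|^{1/3}=162$, $631$, $1803$, $8726$, $7.2\cdot10^4$.
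\end{itemize}
For $F_4(2)$, $E_6(2)$ and ${}^2E_6(2)$ we use \cite{NW,KW,Atlas} (see also \cite[p.304]{Mod}). Here $|G|^{1/3}$ is $1.5\cdot10^5$, $6.0\cdot10^7$ and $4.2\cdot10^7$. The types in Table \ref{tab:ex} have greater order, and the other maximal subgroups have order at most $93312$, $49448448$ and $20155392$ respectively.
\end{proof}

From now on $G$ is $F_4(q)$ or $E_6^\e(q)$ with $q\geqs3$, or $E_7(q)$ or $E_8(q)$. By \eqref{e:G},
\begin{equation}\label{e:cut}
|G|^{1/3}>q^{17},\quad q^{26}/2,\quad q^{43},\quad q^{82}
\end{equation}
respectively. Also $1.78\cdot10^8<|F_4(3)|^{1/3}<1.8\cdot10^8$. We use the reduction theorem of Liebeck and Seitz \cite[Theorem 2]{LS90}, with the refinements collected in \cite[Theorem 8]{LSsur}. The order bounds in (iv) are those of \cite[Theorem 1.2]{LSh}.

\begin{thm}\label{t:LS}
One of the following holds.
\begin{itemize}
\item[(i)] $H=G\cap N$, where $N$ is a $\s$-stable closed subgroup of positive dimension listed in \cite{LSS,LS04,CST}, and $M=N^\circ$ is reductive.
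\item[(ii)] $H$ is $3^3.\SL_3(3)$ in $F_4(q)$; or $3^{3+3}.\SL_3(3)$ in $E_6^\e(q)$; or $5^3.\SL_3(5)$, $2^{5+10}.\SL_5(2)$ or $({\rm Alt}_5\times{\rm Alt}_6).2^2$ in $E_8(q)$.
\item[(iii)] $H$ is almost simple with socle $S\notin{\rm Lie}(p)$.
\item[(iv)] $H$ is almost simple with socle $S\in{\rm Lie}(p)$, defined over $\mathbb{F}_s$, and the untwisted rank of $S$ is at most half the rank of $\G$. Here $|H|/\log_pq$ is at most $4q^{20}$, $4q^{28}$, $4q^{30}$, $12q^{56}$ for $\G=F_4,E_6,E_7,E_8$. Moreover, if $\G=F_4$ or $E_6$, then $s\leqs9$; or $S=A_2^\pm(16)$; or $S$ has type $A_1$, ${}^2B_2$ or ${}^2G_2$, and $s/(2,p-1)$ is at most $68$ or $124$ respectively.
\end{itemize}
\end{thm}

\begin{lem}
Theorem \ref{t:ex} is true in cases (i)--(iii).
\end{lem}

\begin{proof}
In case (i), the subgroups $M$ with $\delta\geqs0$ are as follows.
\[\begin{array}{ll}
F_4:\ B_4,\ C_4,\ D_4,\ A_1C_3 & \qquad E_6:\ F_4,\ T_1D_5,\ A_1A_5,\ C_4,\ T_2D_4\\
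E_7:\ T_1E_6,\ A_1D_6,\ A_7,\ A_1F_4 & \qquad E_8:\ A_1E_7,\ D_8,\ A_2E_6
\end{array}\]
(Here $T_i$ is a torus of dimension $i$.) They give the corresponding types in Table \ref{tab:ex}. All have $\delta\geqs10$ and $k\leqs3$, and $d=1$ if $q=2$, so $H$ is large by Lemma \ref{l:main}(i). If $M$ is a maximal torus, of dimension $\ell$ and with Weyl group $W$, then $|H|\leqs(q+1)^\ell|W|$, which is below the bound \eqref{e:cut}. Every other $M$ is semisimple. With $e=|N:M|$, the pairs $(\delta,e)$ are as follows, and Lemma \ref{l:main}(ii) applies to each.
\[\begin{array}{lll}
F_4: & A_1G_2\ (-1,1),\quad A_2^2\ (-4,2), & \mbox{otherwise }\delta\leqs-10,\ e=1\\
E_6: & A_2^3\ (-6,6), & \mbox{otherwise }\delta\leqs-12,\ e\leqs2\\
E_7: & A_2A_5\ (-4,2),\quad A_1^3D_4\ (-22,6), & \mbox{otherwise }\delta\leqs-28,\ e\leqs168\\
E_8: & A_8\ (-8,2), & \mbox{otherwise }\delta\leqs-50,\ e\leqs1344
\end{array}\]

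The groups in case (ii) are excluded by \eqref{e:cut}. In case (iii), the list of possible socles in \cite[Tables 10.1--10.4]{LS99} gives these bounds:
\begin{itemize}
\item in $E_8$, $|{\rm Aut}(S)|<10^{17}$;
\item in $E_6$ and $E_7$, $|{\rm Aut}(S)|<10^{12}$ unless $S={\rm Fi}_{22}$ and $p=2$;
\item in $F_4$, $|{\rm Aut}(S)|<10^8$ unless $S=\O_8^+(2)$ or ${}^3D_4(2)$.
\end{itemize}
By \eqref{e:cut}, we are left with ${\rm Fi}_{22}<E_7(2)$, and with $\O_8^+(2)$ and ${}^3D_4(2)$ in $F_4(3)$. The first two do not occur. Indeed, the least non-trivial degree of ${\rm Fi}_{22}$ in characteristic $2$ is $78>56$, and that of $\O_8^+(2)$ in characteristic $3$ is $28>25$ (see \cite{HM}). The last is large, since $|{}^3D_4(2)|>2\cdot10^8$.
\end{proof}

For case (iv) we need one more fact.

\begin{lem}\label{l:no}
There are no embeddings of simple groups
\[G_2(9)<E_6^\pm(3),\qquad \LL_4(9)<E_6^\pm(3),\qquad \PSp_4(9)<F_4(3),\qquad \LL_3^\pm(16)<F_4(4).\]
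\end{lem}

\begin{proof}
Suppose $S<G$ is such an embedding. Let $V$ be a minimal module for $G$ over $\bar{\mathbb{F}}_p$. It has dimension $27$ for $E_6^\pm(3)$, $25$ for $F_4(3)$ and $26$ for $F_4(4)$. For a semisimple element $x\in S$, put $\nu(x)=\dim[V,x]$, which can be computed on the composition factors of $V|_S$. We use two properties of $\nu$.
\begin{itemize}
\item[(a)] If $p=3$ and $x$ is an involution, then $\nu(x)\in\{12,16\}$ (see \cite[Table 4]{LS99}).
\item[(b)] If $G=F_4(4)$ and $x$ has order $5$, then either $\nu(x)\geqs18$, or $\nu(x)=12$ and $x$ has only two eigenvalues other than $1$.
\end{itemize}
For (b), recall that the non-zero weights of $V$ are the $24$ short roots, which form a system $D_4$ spanning the root lattice. Those that are trivial on $x$ form a proper subsystem. It is not $A_1^4$, as this would force $x^2=1$. So it has at most six roots, or it is $A_3$. In the latter case the other twelve roots take only two values on $x$.

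Let $\phi$ denote the $q$-power twist of modules, followed by duality if $G={}^2E_6(3)$. It fixes $V$, so it permutes the composition factors of $V|_S$. The irreducible $S$-modules are given by Steinberg's tensor product theorem, and the dimensions of the restricted ones are in \cite{Lu}. When $q=3$, a factor moved by $\phi$ has dimension at most $13$, and a factor fixed by $\phi$ has the form $U\otimes\phi(U)$ with $U$ restricted. We denote modules by their dimensions.

Let $S=G_2(9)$. The non-trivial restricted modules have dimension $7$ or at least $27$. So the non-trivial factors form a single pair $7+7$, and an involution has $\nu=8$, contrary to (a).

Let $S=\LL_4(9)$. The centre of $\SL_4(9)$ acts non-trivially on the modules $4$, $6$ and $10$, which are the only non-trivial ones of dimension at most $13$. So the only non-trivial factor is $4\otimes4$. The image of ${\rm diag}(-1,-1,1,1)$ then has $\nu=8$, contrary to (a).

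Let $S=\PSp_4(9)$. The possible $\phi$-orbits of non-trivial factors are $5+5$, $10+10$, $4\otimes4$ and $5\otimes5$. Each contributes $8$ to $\nu(x)$, where $x$ is the image of a non-central involution of $\Sp_4(9)$. By (a) there are two orbits, and both are $5+5$ since $\dim V=25$. Now an involution of $S\cong\O_5(9)$ with a $2$-dimensional $(-1)$-eigenspace has $\nu=8$, contrary to (a).

Let $S=\LL_3^\pm(16)$, and let $x$ be the image of an element with eigenvalues $b,1,b^{-1}$, where $b$ has order $5$. As $V$ is self-dual, we consider orbits under $\phi$ and duality together. The non-trivial factors have the form $3$, $8$, $3\otimes3$ or $3\otimes8$. The last is impossible, because it is not self-dual. The orbit of a factor $3$ is $3+3+3+3$, and that of a factor $8$ is $8+8$. A factor $3\otimes3$ is not self-dual, so its orbit must be $9+9$. This forces its two tensor factors to differ by $\phi$, up to duality, and since $b^4=b^{-1}$ the element $x$ has the same eigenvalues on both. If $8+8$ or $9+9$ occurs, there is no room for another orbit. Then $\nu(x)=12$ and all four primitive fifth roots of unity are eigenvalues. Otherwise $\nu(x)=8$ or $16$. Each possibility contradicts (b).
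\end{proof}

\begin{lem}
No subgroup in case (iv) of Theorem \ref{t:LS} is large.
\end{lem}

\begin{proof}
Suppose $H$ is large. Comparing the order bounds in (iv) with \eqref{e:cut}, we see that $\G=F_4$ or $E_6$. The rank condition gives $|{\rm Aut}(S)|<s^{15}$ or $s^{22}$ respectively, so $s>q\geqs3$.

If $S=A_1(s)$ then $|H|<10^8$. If $S={}^2B_2(s)$ then $q\geqs4$ and $|H|<2\cdot10^8$. Both contradict \eqref{e:cut}. Hence $(q,s)$ is $(3,9)$ or $(4,8)$, or $S$ is one of $A_2^\pm(16)$, ${}^2G_2(27)$ and ${}^2G_2(243)$. Note that $|{\rm Aut}(A_2^\pm(9))|<4\cdot9^8<|F_4(3)|^{1/3}$. The condition $|{\rm Aut}(S)|^3\geqs|G|$ therefore leaves only the following socles.
\[\begin{array}{lll}
F_4(3): & {}^2G_2(27),\ B_2(9), & [\,G_2(9)\,]\\
F_4(4): & G_2(8),\ A_2^\pm(16) & \\
E_6^\pm(3): & G_2(9),\ A_3(9), & [\,A_3^-(9),\ B_3(9),\ C_3(9),\ {}^2G_2(243)\,]\\
E_6^\pm(4): & & [\,C_3(8)\,]
\end{array}\]
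The groups in brackets violate the order bound in (iv). The orders of ${}^2G_2(27)$ and $G_2(8)$ are divisible by $19$, and those of $F_4(3)$ and $F_4(4)$ are not. The other groups are excluded by Lemma \ref{l:no}.
\end{proof}

This proves Theorem \ref{t:ex}.

\begin{thebibliography}{99}

\bibitem{ABD} S.H. Alavi, M. Bayat and A. Daneshkhah, \emph{Finite exceptional groups of Lie type and symmetric designs}, arXiv:1702.01257.

\bibitem{AB} S.H. Alavi and T.C. Burness, \emph{Large subgroups of simple groups}, J. Algebra \textbf{421} (2015), 187--233; arXiv:1311.6733.

\bibitem{Art} E. Artin, \emph{The orders of the classical simple groups}, Comm. Pure Appl. Math. \textbf{8} (1955), 455--472.

\bibitem{Asch} M. Aschbacher, \emph{On the maximal subgroups of the finite classical groups}, Invent. Math. \textbf{76} (1984), 469--514.

\bibitem{BHR} J.N. Bray, D.F. Holt and C.M. Roney-Dougal, \emph{The Maximal Subgroups of the Low-Dimensional Finite Classical Groups}, Cambridge Univ. Press, 2013.

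\bibitem{BW} T.C. Burness and L. Wang, \emph{On the orders of irreducible subgroups of finite classical groups}, arXiv:2611.15410.

\bibitem{Atlas} J.H. Conway, R.T. Curtis, S.P. Norton, R.A. Parker and R.A. Wilson, \emph{Atlas of Finite Groups}, Oxford Univ. Press, 1985.

\bibitem{Cr} D.A. Craven, \emph{The maximal subgroups of the exceptional groups $F_4(q)$, $E_6(q)$ and ${}^2E_6(q)$ and related almost simple groups}, arXiv:2103.04869.

\bibitem{CST} D.A. Craven, D.I. Stewart and A.R. Thomas, \emph{A new maximal subgroup of $E_8$ in characteristic $3$}, Proc. Amer. Math. Soc. \textbf{150} (2022), 1435--1448.

\bibitem{DLP} H. Dietrich, M. Lee and T. Popiel, \emph{The maximal subgroups of the Monster}, Adv. Math. \textbf{469} (2025).

\bibitem{HM} G. Hiss and G. Malle, \emph{Low-dimensional representations of quasi-simple groups}, LMS J. Comput. Math. \textbf{4} (2001), 22--63; corrigenda, \textbf{5} (2002), 95--126.

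\bibitem{Mod} C. Jansen, K. Lux, R. Parker and R. Wilson, \emph{An Atlas of Brauer Characters}, Oxford Univ. Press, 1995.

\bibitem{KL} P.B. Kleidman and M.W. Liebeck, \emph{The Subgroup Structure of the Finite Classical Groups}, Cambridge Univ. Press, 1990.

\bibitem{KW} P.B. Kleidman and R.A. Wilson, \emph{The maximal subgroups of $E_6(2)$ and ${\rm Aut}(E_6(2))$}, Proc. London Math. Soc. \textbf{60} (1990), 266--294.

\bibitem{L} M.W. Liebeck, \emph{On the orders of maximal subgroups of the finite classical groups}, Proc. London Math. Soc. \textbf{50} (1985), 426--446.

\bibitem{LSax} M.W. Liebeck and J. Saxl, \emph{On the orders of maximal subgroups of the finite exceptional groups of Lie type}, Proc. London Math. Soc. \textbf{55} (1987), 299--330.

\bibitem{LSS} M.W. Liebeck, J. Saxl and G.M. Seitz, \emph{Subgroups of maximal rank in finite exceptional groups of Lie type}, Proc. London Math. Soc. \textbf{65} (1992), 297--325.

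\bibitem{LS90} M.W. Liebeck and G.M. Seitz, \emph{Maximal subgroups of exceptional groups of Lie type, finite and algebraic}, Geom. Dedicata \textbf{35} (1990), 353--387.

\bibitem{LS99} M.W. Liebeck and G.M. Seitz, \emph{On finite subgroups of exceptional algebraic groups}, J. Reine Angew. Math. \textbf{515} (1999), 25--72.

\bibitem{LSsur} M.W. Liebeck and G.M. Seitz, \emph{A survey of maximal subgroups of exceptional groups of Lie type}, in Groups, Combinatorics and Geometry (Durham, 2001), World Scientific, 2003, 139--146.

\bibitem{LS04} M.W. Liebeck and G.M. Seitz, \emph{The maximal subgroups of positive dimension in exceptional algebraic groups}, Mem. Amer. Math. Soc. \textbf{169} (2004), no. 802.

\bibitem{LSh} M.W. Liebeck and A. Shalev, \emph{The probability of generating a finite simple group}, Geom. Dedicata \textbf{56} (1995), 103--113.

\bibitem{Lu} F. L\"ubeck, \emph{Small degree representations of finite Chevalley groups in defining characteristic}, LMS J. Comput. Math. \textbf{4} (2001), 135--169.

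\bibitem{Mar} A. Mar\'oti, \emph{On the orders of primitive groups}, J. Algebra \textbf{258} (2002), 631--640.

\bibitem{NW} S.P. Norton and R.A. Wilson, \emph{The maximal subgroups of $F_4(2)$ and its automorphism group}, Comm. Algebra \textbf{17} (1989), 2809--2824.

\bibitem{Sims} C.C. Sims, \emph{Computational methods in the study of permutation groups}, in Computational Problems in Abstract Algebra, Pergamon, 1970, 169--183.

\bibitem{Wil} R.A. Wilson, \emph{The Finite Simple Groups}, Springer, 2009.

\bibitem{YLLC} F.-G. Yin, T. Lan, W. Liu and O. Chen, \emph{Large maximal subgroups of almost simple classical groups}, arXiv:2506.23048.

\end{thebibliography}

\end{document}
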